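\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Vc}{V^{\mathrm{crit}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\md}[1]{\langle #1\rangle}

\title{\bf Rigidity of the genus zero chiral algebras of class $\mathcal{S}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simply connected simple complex algebraic group and let
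$\bS_{b}$ be the genus zero chiral algebra of class $\mathcal{S}$ of type
$G$ with $b$ maximal punctures. We prove that for $b\ge 3$ all first order
deformations and all formal deformations of the graded vertex algebra
$\bS_{b}$ are trivial, and that all its grading-preserving derivations are
inner. In particular, the chiral algebras of the theories $T_{N}$ are rigid
for every $N$. No presentation of these algebras is used. We split their
square-zero extensions by showing that a splitting can be recovered from its
Drinfeld--Sokolov reduction at the critical level.
\end{abstract}

\section{Introduction}

Beem, Lemos, Liendo, Peelaers, Rastelli and van Rees \cite{BLLPRR} attached a
vertex algebra to every four-dimensional $\mathcal{N}=2$ superconformal field
theory. They argued that this algebra does not vary with the exactly marginal
couplings of the theory. This leaves the problem of whether it can be deformed
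at all. In this paper we solve the problem for the genus zero chiral algebras
of class $\mathcal{S}$ with maximal punctures, which were predicted in
\cite{BPRR} and constructed by Arakawa \cite{A}.

Let $G$ be a simply connected simple complex algebraic group, with Lie algebra
$\g$ and dual Coxeter number $h^{\vee}$. Let $\Vc$ be the universal affine
vertex algebra of $\g$ at the critical level $-h^{\vee}$ and let $\fz$ be its
center. A smooth action of $\g[t]$ is called {\it integrable} if it is locally
finite and $t\g[t]$ acts locally nilpotently. We write $\KL$ for the category of
$\Vc$-modules on which $\g[t]$ acts integrably, and $H(M)$ for the principal
Drinfeld--Sokolov reduction of $M$ (see Section 2). A {\it graded} vertex algebra
is a vertex algebra $V=\bigoplus_{n\in\frac12\Z}V_{(n)}$ in which $u_{(m)}v$ has
weight $\mathrm{wt}\,u+\mathrm{wt}\,v-m-1$. Its grading operator is denoted by $L(0)$.

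We use only the following properties of the algebras $\bS_{b}$, $b\ge 2$
(\cite{A}, Theorem 1.1 and Section 10; see also \cite{BeN} for the symmetry
between the punctures).

\begin{enumerate}
\item[(S1)] $\bS_{b}$ is a graded vertex algebra with grading-preserving
homomorphisms $\mu_{1},\dots,\mu_{b}:\Vc\to\bS_{b}$ whose images commute.
Each $\mu_{i}$ makes $\bS_{b}$ an object of $\KL$.
\item[(S2)] $\bS_{2}$ is the algebra $D$ of chiral differential operators on $G$
at the critical level, with its left and right currents.
\item[(S3)] For $b\ge3$, the reduction of $\bS_{b}$ with respect to any one
$\mu_{i}$, together with its grading and the remaining maps $\mu_{j}$,
is isomorphic to $\bS_{b-1}$.
\item[(S4)] For $b\ge 3$, the weight spaces of $\bS_{b}$ are finite dimensional,
those of negative weight are $0$, and the one of weight $0$ is $\C\one$.
\end{enumerate}
Depending on conventions, the identifications in (S2) and (S3) may compose some
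$\mu_{j}$ with an automorphism of $\g$. This affects nothing below.

By a {\it derivation} of a graded vertex algebra $V$ we mean a grading-preserving
linear map $V\to V$ that satisfies the Leibniz rule for all the products $u_{(m)}v$.
It is {\it inner} if it equals $v_{(0)}$ for some $v\in V_{(1)}$.

\begin{thm}\label{der}
For $b\ge 3$, every derivation of $\bS_{b}$ is inner.
\end{thm}

\begin{defn}
Put $\Lambda=\C[\ep]/(\ep^{2})$. A {\it first order deformation} of a graded vertex
algebra $V$ is a graded vertex algebra $\widetilde V$ over $\Lambda$, with free
weight spaces, together with an identification
$\widetilde V/\ep\widetilde V=V$. Over $\C$ it is a square-zero extension
\begin{equation}\label{ext}
0\longrightarrow V\stackrel{\ep}{\longrightarrow}\widetilde V
\stackrel{\pi}{\longrightarrow}V\longrightarrow 0.
\end{equation}
A {\it section} is a grading-preserving homomorphism $\sigma:V\to\widetilde V$ of
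vertex algebras over $\C$ with $\pi\sigma=1_{V}$. The deformation is {\it trivial}
if it has a section, or equivalently, if it is isomorphic as a deformation to
$\Lambda\otimes V$.
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
For every $G$ and every $b\ge3$, all first order deformations of $\bS_{b}$ are trivial.
\end{thm}

For a grading-restricted $\Z$-graded vertex algebra $V$, Huang \cite{H} identified
the derivations with his cohomology $H^{1}(V,V)$. He also identified the classes of
first order deformations with those of square-zero extensions of $V$ by $V$, and
with $H^{2}_{1/2}(V,V)$. So when the weights of $\bS_{b}$ are integers,
Theorem \ref{main} says that $H^{2}_{1/2}(\bS_{b},\bS_{b})=0$.

A {\it formal deformation} of $V$ is a graded vertex algebra over $\C[[\hbar]]$ with
weight spaces $V_{(n)}[[\hbar]]$ that reduces to $V$ modulo $\hbar$.
Theorem \ref{main} implies:

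\begin{thm}\label{formal}
For $b\ge3$, every formal deformation of $\bS_{b}$ is isomorphic to the constant one,
by an isomorphism that is the identity modulo $\hbar$.
\end{thm}

Kovalchuk and Qi \cite{KQ} gave a method for computing the first order deformations of
freely generated vertex algebras, and Butson and Nair \cite{BuN} developed a deformation
theory for chiral quantizations. Linshaw and Qi \cite{LQ} proved the rigidity of
$L_{k}(\g)$ for positive integers $k$ and of $L_{-4/3}(\mathfrak{sl}_{2})$, by calculating
with the singular vectors that define these algebras. As far as we know, no comparable
description of the relations of $\bS_{b}$ is available for general $G$ and $b$, and
Theorem \ref{main} is new. For $G=SL_{N}$ and $b=3$ it concerns the chiral algebra of
$T_{N}$. The cases $(SL_{2},4)$ and $(SL_{3},3)$ are the non-admissible affine algebras
$L_{-2}(D_{4})$ and $L_{-3}(E_{6})$ \cite{A}. For $b=2$ the level can be varied, as we
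recall in Section 3. We do not treat non-maximal punctures or positive genus, and so we
do not settle the rigidity problem for arbitrary four-dimensional theories.

The proofs rest on a statement about homomorphisms. By a {\it vertex algebra in $\KL$}
we mean a vertex algebra $A$ with a homomorphism $\mu_{A}:\Vc\to A$ that makes $A$ an
object of $\KL$. Then $H(A)$ is a vertex algebra, and $\mu_{A}$ induces a homomorphism
$\fz\to H(A)$.

\begin{thm}\label{descent}
Let $A$ and $B$ be vertex algebras in $\KL$. Let $\tau:H(A)\to H(B)$ be a homomorphism of
vertex algebras that commutes with the maps from $\fz$. Then there is a unique homomorphism
of vertex algebras $\sigma:A\to B$ such that $\sigma\mu_{A}=\mu_{B}$ and $H(\sigma)=\tau$.
\end{thm}

The idea that reduction at the critical level can be inverted is not ours. For modules it
is a theorem of Frenkel and Gaitsgory \cite{FG2}. Arakawa \cite{A} gave an explicit inverse
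on modules filtered by Weyl modules, and a version for derived factorization categories is
proved in \cite{FLE}. We deduce the form that we need directly from the theorem for modules.

Section 2 contains the proof of Theorem \ref{descent}, Section 3 that of Theorem \ref{der},
and Section 4 those of Theorems \ref{main} and \ref{formal}.

\section{Drinfeld--Sokolov reduction and homomorphisms}

We begin by recalling the reduction; see \cite{FBZ}, Chapter 15, or \cite{KW}.
Write $\g=\fb_{-}\oplus\n$, where $\n$ is spanned by the positive root vectors $e_{\alpha}$
and $\fb_{-}$ is the opposite Borel subalgebra. Let $F$ be the vertex superalgebra generated
by odd fields $\varphi_{\alpha},\varphi^{\alpha}$ with
$\varphi_{\alpha}(z)\varphi^{\beta}(w)\sim\delta_{\alpha\beta}/(z-w)$. These have
cohomological degrees $-1$ and $1$ and weights $1$ and $0$, respectively. For a $\Vc$-module
$M$ put $C(M)=M\otimes F$, and identify $M$ with $M\otimes\one$. The differential
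$d=d_{st}+d_{\chi}$ on $C(M)$ is the zero mode of $Q_{st}+Q_{\chi}$, where
$$Q_{st}=\sum_{\alpha}e_{\alpha}\varphi^{\alpha}
-\frac12\sum_{\alpha,\beta,\gamma}c_{\alpha\beta}^{\gamma}
\varphi_{\gamma}\varphi^{\alpha}\varphi^{\beta},\qquad
Q_{\chi}=\sum_{\alpha\ \mathrm{simple}}\varphi^{\alpha}.$$
Here the $c_{\alpha\beta}^{\gamma}$ are the structure constants of $\n$ and products are
normally ordered. We set $H(M)=H^{0}(C(M),d)$.

For $a\in\fb_{-}$ write $[a,e_{\beta}]\equiv\sum_{\gamma}c_{a\beta}^{\gamma}e_{\gamma}$
modulo $\fb_{-}$, and put
$\hat a=a+\sum c_{a\beta}^{\gamma}\varphi_{\gamma}\varphi^{\beta}$. Let
$\fa\subset C(\Vc)$ be the span of the elements $\hat a$ and $\varphi^{\alpha}$.
Let $\rho^{\vee}$ be the half sum of the positive coroots. We call the eigenvalue of the zero
mode of $\widehat{\rho^{\vee}}$ the {\it height}. The following standard facts go back to
de Boer and Tjin \cite{dBT}; the formulas are in \cite{FBZ}, Section 15.2, and in \cite{KW}.

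\begin{enumerate}
\item[(R1)] For $a,a'\in\fa$ we have $a_{(0)}a'\in\fa$, $a_{(1)}a'\in\C\one$, and
$a_{(j)}a'=0$ for $j\ge2$.
\item[(R2)] $d_{st}\fa$ lies in the span of the derivatives of elements of $\fa$ and the
products $a_{(-1)}a'$ with $a,a'\in\fa$.
\item[(R3)] $d_{\chi}$ kills each $\varphi^{\alpha}$ and maps the span of the $\hat a$
onto the span of the $\varphi^{\alpha}$.
\item[(R4)] $\fa$ is spanned by elements of height $\le0$. The operator $d_{st}$ preserves
the height and $d_{\chi}$ lowers it by $1$.
\end{enumerate}
If $A$ is a graded vertex algebra in $\KL$ whose currents have weight $1$, then $d$ commutes
with $L'(0)=L(0)-(\widehat{\rho^{\vee}})_{(0)}$. This operator defines the grading of $H(A)$.

The center $Z$ of the completed enveloping algebra at the critical level is topologically
generated by the modes of $\fz$ \cite{FF}. It acts on $H(M)$ through its action on $M$.

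\begin{thm}[Frenkel and Gaitsgory \cite{FG1,FG2}]\label{fg}
\leavevmode
\begin{enumerate}
\item For $M\in\KL$ we have $H^{i}(C(M),d)=0$ for $i\ne0$.
\item The functor $H$ from $\KL$ to discrete $Z$-modules is fully faithful.
\item For a Weyl module $\mathbb{V}_{\lambda}$, the $Z$-module $H(\mathbb{V}_{\lambda})$ is
generated by the class of the highest weight vector.
\end{enumerate}
\end{thm}

A weight vector of $M\in\KL$ is {\it singular} if it is killed by $\n$ and by $t\g[t]$.
Such a vector is a cocycle. Every $\g[t]$-invariant vector is singular.

\begin{lemma}\label{sing}
A nonzero singular vector $v\in M$ has nonzero class in $H(M)$.
\end{lemma}

\begin{proof}
The vector $v$ is the image of the highest weight vector under a nonzero map
$\mathbb{V}_{\lambda}\to M$. The reduction of this map is nonzero by Theorem \ref{fg}(2),
so it does not kill the generator in Theorem \ref{fg}(3).
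\end{proof}

Let $M_{1},M_{2},M_{3}\in\KL$. An {\it intertwining map} is a linear map
$\Psi:M_{1}\otimes M_{2}\to M_{3}((x))$ that satisfies the Jacobi identity with the vertex
operators of $\Vc$. Its tensor product with the vertex operator map of $F$ is a map
$C(M_{1})\otimes C(M_{2})\to C(M_{3})((x))$, which we also call $\Psi$. This map satisfies the
Jacobi identity for $C(\Vc)$. In particular it commutes with $d$, and it induces
$$H(\Psi):H(M_{1})\otimes H(M_{2})\to H(M_{3})((x)).$$

\begin{prop}\label{detect}
If $H(\Psi)=0$, then $\Psi=0$.
\end{prop}

The proof needs some preparation. Suppose that $\Psi\neq0$, and choose finite dimensional
$\g[t]$-submodules $E_{i}\subset M_{i}$, $i=1,2$, such that $\Psi(E_{1}\otimes E_{2})\ne0$.
By pulling $\Psi$ back, we may assume that $M_{i}$ is the $\Vc$-module induced from $E_{i}$.
Put $O=\C[[x]]$, $K=\C((x))$ and
$$N=C(M_{1})\otimes C(M_{2})\otimes K,\qquad R=O[t,t^{-1},(t-x)^{-1}].$$
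We extend $\Psi$ to a $K$-linear map on $N$. For $a\in C(\Vc)$ and $f\in R$, define a
$K$-linear operator on $N$ by
$$a\md{f}=\mathrm{Res}_{t=x}f(t)\,Y(a,t-x)\otimes1+1\otimes\mathrm{Res}_{t=0}f(t)\,Y(a,t).$$
Here $f$ is expanded in $K((t-x))$ and in $K((t))$, respectively, and the usual sign rule
applies. The commutator formula in each tensor factor gives
\begin{equation}\label{comm}
[a\md{f},a'\md{g}]=\sum_{j\ge0}\frac{1}{j!}(a_{(j)}a')\md{f^{(j)}g}.
\end{equation}
In particular $[d_{st},a\md{f}]=(d_{st}a)\md{f}$, and likewise for $d_{\chi}$. We also have
$(\partial a)\md{f}=-a\md{f'}$. The operator $\one\md{f}$ is the sum of the two residues of
$f$, which lies in $O$. The Jacobi identity for $\Psi$ says that
\begin{equation}\label{jacobi}
\Psi(a\md{f}y)=\mathrm{Res}_{t}\,f(t)\,Y(a,t)\Psi(y)\qquad(y\in N),
\end{equation}
where on the right $f$ is expanded in $\C[t,t^{-1}][[x]]$. Only nonnegative powers of $x$ occur
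in this expansion. Hence every $a\md{f}$ preserves $\Psi^{-1}(xC(M_{3})[[x]])$.

Put $p_{k}(t)=t^{\lceil k/2\rceil}(t-x)^{\lfloor k/2\rfloor}$ for $k\ge0$. This polynomial is
monic of degree $k$ and divides $p_{k+1}$. Therefore
$$R=O[t]\oplus R_{-},\qquad R_{-}=\bigoplus_{k\ge1}O\,p_{k}^{-1}.$$

\begin{lemma}\label{normal}
For $a,a'\in C(\Vc)$ of parities $|a|,|a'|$ and for $f\in R$,
$$(a_{(-1)}a')\md{f}=\sum_{k\ge0}\Big(a\md{p_{k+1}^{-1}}\,a'\md{p_{k}f}
+(-1)^{|a||a'|}a'\md{p_{k+1}^{-1}f}\,a\md{p_{k}}\Big).$$
The sum is finite on each vector of $N$.
\end{lemma}

\begin{proof}
Finiteness holds because the order of vanishing of $p_{k}$ at $0$ and at $x$ tends to infinity.
By telescoping,
$$\sum_{k<m}\frac{p_{k}(s)}{p_{k+1}(t)}=\frac{1-p_{m}(s)/p_{m}(t)}{t-s}.$$
So the sum over $k<m$ in the lemma is the sum of the double residues of
$$f(s)\left(\frac{1-p_{m}(s)/p_{m}(t)}{t-s}\,a(t)a'(s)
-(-1)^{|a||a'|}\frac{1-p_{m}(t)/p_{m}(s)}{t-s}\,a'(s)a(t)\right)$$
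at the four points $(t,s)\in\{0,x\}^{2}$. Here a field near $x$ acts on the first tensor factor
and a field near $0$ acts on the second. When $t$ and $s$ are near the same point, expand
$(t-s)^{-1}$ in each term in nonnegative powers of the local variable of the field on the right.
When they are near different points, it is a power series in both local variables.

On a fixed vector, the terms containing $p_{m}$ contribute nothing for large $m$, since the field
on the right then occurs only through modes that kill the vector. At different points the two
remaining terms cancel, because the fields supercommute. At a common point they give the residue
of $f(s)(a_{(-1)}a')(s)$.
\end{proof}

Let $y\in E_{1}\otimes E_{2}\otimes K$. The nonnegative modes of $F$ kill its vacuum. So for
$f\in O[t]$ we have $\varphi^{\alpha}\md{f}y=0$, and $\hat a\md{f}y=a\md{f}y$ for $a\in\fb_{-}$.
For the same reason the terms of $Q_{st}+Q_{\chi}$ that lie in $F$ do not contribute to $dy$.
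Lemma \ref{normal} now gives
\begin{equation}\label{dy}
d_{\chi}y=0,\qquad
d_{st}y=\sum_{\alpha,k}\varphi^{\alpha}\md{p_{k+1}^{-1}}\,e_{\alpha}\md{p_{k}}\,y.
\end{equation}

Let $L\subset E_{1}\otimes E_{2}\otimes K$ be a finitely generated $O$-submodule that is stable
under $a\md{f}$ for all $a\in\g$ and $f\in O[t]$. Let $\mathcal{C}(L)$ be the smallest
$O$-submodule of $N$ that contains $L$ and is stable under $a\md{f}$ for all $a\in\fa$ and $f\in R$.

\begin{lemma}\label{vanish}
$\mathcal{C}(L)$ is a subcomplex of $N$, and $H^{1}(\mathcal{C}(L),d)=0$.
\end{lemma}

\begin{proof}
By (R2), (R3) and Lemma \ref{normal}, the operators $(d_{st}a)\md{f}$ and $(d_{\chi}a)\md{f}$
preserve $\mathcal{C}(L)$ for $a\in\fa$ and $f\in R$. Together with (\ref{dy}), this shows that
$\mathcal{C}(L)$ is stable under $d_{st}$ and $d_{\chi}$.

By (R1) and (\ref{comm}), the operators $a\md{f}$ with $a\in\fa$ span, together with $O$, a Lie
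superalgebra over $O$. Those with $f\in O[t]$ preserve $L$. So $\mathcal{C}(L)$ is spanned by the
ordered monomials in the operators $a\md{p_{k}^{-1}}$, with $k\ge1$ and $a$ in a homogeneous basis
of $\fa$, applied to an $O$-basis of $L$. As usual, odd operators are not repeated.

These vectors are linearly independent over $K$. To see this, let $A_{i}\subset C(M_{i})$ be the
span of the monomials in the negative modes of $\fa$ applied to $E_{i}$, filtered by length.
Since $M_{i}$ is induced and $\hat a-a\in F$, comparison of leading terms for the PBW filtration of
$M_{i}$ shows that
$$\mathrm{gr}\,A_{i}=\mathrm{Sym}(\fa\otimes t^{-1}\C[t^{-1}])\otimes E_{i},$$
where $\mathrm{Sym}$ is taken in the super sense. The nonnegative modes of $\fa$ preserve the
filtration of $A_{i}$. Hence $a\md{f}$ acts on $\mathrm{gr}(A_{1}\otimes A_{2}\otimes K)$ as
multiplication by $a$ tensored with the two polar parts of $f$. The polar parts of the functions
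$p_{k}^{-1}$ are linearly independent over $K$, which proves the assertion.

Thus $\mathcal{C}(L)$, filtered by length, has associated graded module
$\mathrm{Sym}_{O}(\fa\otimes R_{-})\otimes_{O}L$. On it $d_{\chi}$ acts as the Koszul differential
induced by $d_{\chi}|_{\fa}$. By (R3), the complex $(\fa,d_{\chi})$ is the direct sum of a
contractible complex and a space in degree $0$. So the associated graded complex has no cohomology
in positive degrees. The filtration is exhaustive and bounded below, and therefore
$H^{1}(\mathcal{C}(L),d_{\chi})=0$.

By (R4), $\mathcal{C}(L)$ is graded by height, and the heights that occur lie in $\frac12\Z$ and are
bounded above. Let $c\ne0$ be a $d$-cocycle of degree $1$, and let $c_{m}$ be its component of lowest
height $m$. Then $d_{\chi}c_{m}=0$, so $c_{m}=d_{\chi}c'$ with $c'$ of height $m+1$. All components of
the cocycle $c-dc'$ have height greater than $m$. After finitely many such steps we reach $0$.
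\end{proof}

\begin{proof}[Proof of Proposition \ref{detect}]
Assume that $\Psi\ne0$ and keep the notation above. Choose $l\in\Z$ such that $\Psi$ maps
$E=x^{l}E_{1}\otimes E_{2}\otimes O$ into $M_{3}[[x]]$ but not into $xM_{3}[[x]]$. Let
$\mathrm{ev}:E\to M_{3}$ be the constant term of $\Psi$. For $a\in\g$ and $f\in O[t]$ the operator
$a\md{f}$ preserves $E$, and by (\ref{jacobi})
$$\mathrm{ev}(a\md{t^{n}}y)=a_{(n)}\mathrm{ev}(y)\qquad(n\ge0).$$
So the image of $\mathrm{ev}$ is a nonzero finite dimensional $\g[t]$-submodule of $M_{3}$. It
contains a nonzero singular vector $v=\mathrm{ev}(y_{0})$. Also, $L=\ker\mathrm{ev}$ satisfies the
hypotheses of Lemma \ref{vanish}.

Since $v$ is killed by $\n[t]$, all the vectors $e_{\alpha}\md{p_{k}}y_{0}$ lie in $L$. By (\ref{dy}),
$dy_{0}$ is a cocycle of degree $1$ in $\mathcal{C}(L)$. By Lemma \ref{vanish} there is
$y_{1}\in\mathcal{C}(L)$ of degree $0$ with $dy_{1}=dy_{0}$. By the remark after (\ref{jacobi}),
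$\Psi(y_{1})\in xC(M_{3})[[x]]$. Hence $y=y_{0}-y_{1}$ is a cocycle, and the constant term of $\Psi(y)$
is $v$.

By the K\"unneth formula and Theorem \ref{fg}(1), $y$ is a coboundary plus a finite $K$-linear
combination of tensor products of cocycles of degree $0$. If $H(\Psi)$ were $0$, every coefficient of
$\Psi(y)$ would therefore be a coboundary. This contradicts Lemma \ref{sing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
The map $\tau$ commutes with the modes of $\fz$, and hence with $Z$. By Theorem \ref{fg}(2) there is a
unique map $\sigma:A\to B$ of $\Vc$-modules with $H(\sigma)=\tau$. The vector $\sigma(\one)-\one$ is
$\g[t]$-invariant and has class $0$, so it is $0$ by Lemma \ref{sing}. It follows that
$\sigma\mu_{A}=\mu_{B}$. Finally,
$$\Psi(u\otimes v)=\sigma(Y_{A}(u,x)v)-Y_{B}(\sigma u,x)\sigma v$$
is an intertwining map, and $H(\Psi)=0$ because $\tau$ is a homomorphism. By Proposition \ref{detect},
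$\Psi=0$.
\end{proof}

\section{First cohomologies and inner derivations}

This section is devoted to Theorem \ref{der}. We first recall the algebra $D_{k}$ of chiral differential
operators on $G$ at level $k$ \cite{AG,GMS}. For $a\in\g$, let $a_{L}$ and $a_{R}$ be the left and right
invariant vector fields on $G$, with signs chosen to give two commuting actions of $\g$.

\begin{enumerate}
\item[(D1)] $D_{k}$ is the universal vertex algebra generated by the commutative algebra $\C[G]$ and by
currents $a^{L}$ of level $k$, subject to $f_{(n)}f'=0$ and $a^{L}_{(n)}f=\delta_{n,0}\,a_{L}f$ for
$f,f'\in\C[G]$ and $n\ge0$. It is $\N$-graded, and its weight $0$ space is $\C[G]$.
\item[(D2)] Let $\{a_{i}\}$ be a basis of $\g$. Every element $y$ of weight $1$ is uniquely of the form
$\sum_{i}(f_{i})_{(-1)}a_{i}^{L}+\eta$, with $f_{i}\in\C[G]$ and $\eta\in\Omega^{1}(G)$. The zero mode
$y_{(0)}$ acts on $\C[G]$ as $\sum_{i}f_{i}(a_{i})_{L}$, and $a^{L}_{(1)}\eta=\eta(a_{L})$.
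\item[(D3)] $D_{k}$ contains currents $a^{R}$ of weight $1$ and level $-k-2h^{\vee}$ that commute with the
$a^{L}$ and satisfy $a^{R}_{(0)}f=a_{R}f$.
\item[(D4)] For $k\in\C$, the subalgebras generated by the left currents and by the right currents are
each other's commutants.
\end{enumerate}
The underlying space of $D_{k}$ does not depend on $k$, and its products and the elements $a^{R}$ are
polynomial in $k$. So (D1)--(D3) also hold over $\Lambda$, for $k\in\Lambda$. The algebra in (S2) is
$D=D_{-h^{\vee}}$.

\begin{lemma}\label{der0}
Let $b\ge2$. A derivation $\delta$ of $\bS_{b}$ that kills the images of all the $\mu_{i}$ is $0$.
\end{lemma}

\begin{proof}
For $b=2$, the restriction of $\delta$ to $\C[G]$ is a vector field that commutes with all $a_{L}$ and
$a_{R}$. It is $0$ because $\g$ has trivial center, and so $\delta=0$ by (D1).

For $b\ge3$, the map $\delta$ is an endomorphism of $\bS_{b}$ as a $\Vc$-module via $\mu_{b}$. By (S3),
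$H(\delta)$ is a derivation of $\bS_{b-1}$ that kills all the currents. It is $0$ by induction, and so
$\delta=0$ by Theorem \ref{fg}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{der}]
Put $V=\bS_{b}$. By (S4), $V_{(1)}$ is a finite dimensional Lie algebra under $[u,v]=u_{(0)}v$, and the
$\mu_{i}$ give a Lie algebra homomorphism $\mu:\g^{\oplus b}\to V_{(1)}$. If $\delta$ is a derivation of
$V$, then $\delta\mu$ is a $1$-cocycle of $\g^{\oplus b}$ with values in $V_{(1)}$. By Whitehead's first
lemma there is $v\in V_{(1)}$ with $\delta\mu=v_{(0)}\mu$. Lemma \ref{der0} gives $\delta=v_{(0)}$.
\end{proof}

\section{Square-zero extensions and rigidity}

We now prove Theorems \ref{main} and \ref{formal}. We lift the currents to the extension (\ref{ext}),
show that their levels stay critical, and then construct a section by induction on $b$.

\begin{defn}
Let $b\ge2$. A {\it marking} of a first order deformation $\widetilde V$ of $\bS_{b}$ is a family of
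linear maps $\tilde\mu_{i}:\g\to\widetilde V_{(1)}$ that lift the $\mu_{i}|_{\g}$, define mutually
commuting affine currents of levels $k_{i}\in-h^{\vee}+\C\ep$, and give integrable actions of $\g[t]$.
The marking is {\it critical} if every $k_{i}$ equals $-h^{\vee}$. In that case each $\tilde\mu_{i}$
extends to a homomorphism $\Vc\to\widetilde V$, and we call a section $\sigma$ {\it marked} if
$\sigma\mu_{i}=\tilde\mu_{i}$ for all $i$.
\end{defn}

\begin{lemma}\label{mark}
For $b\ge3$, every first order deformation $\widetilde V$ of $V=\bS_{b}$ has a marking.
\end{lemma}

\begin{proof}
By (S4), $\widetilde V$ has no negative weights and $\widetilde V_{(0)}=\Lambda\one$. So
$\widetilde V_{(1)}$ is a finite dimensional Lie algebra, and $u_{(1)}v$ is an invariant symmetric form
on it with values in $\Lambda$. The kernel of $\widetilde V_{(1)}\to V_{(1)}$ is abelian. By Whitehead's
second lemma, $\mu:\g^{\oplus b}\to V_{(1)}$ lifts to a Lie algebra homomorphism into $\widetilde V_{(1)}$.

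Under the pulled back form, distinct copies of $\g$ are orthogonal. On the $i$-th copy the form is
$k_{i}$ times the normalized invariant form, with $k_{i}\equiv-h^{\vee}$ modulo $\ep$. The higher
products of currents vanish for reasons of weight. The actions of $\g[t]$ are integrable because the
weight spaces are finite dimensional and the weights are bounded below.
\end{proof}

\begin{lemma}\label{reduce}
Let $b\ge3$ and let $\widetilde V$ be a marked deformation of $\bS_{b}$. Its reduction with respect to
$\tilde\mu_{i}$ is a marked deformation of $\bS_{b-1}$, with levels $k_{j}$, $j\ne i$.
\end{lemma}

\begin{proof}
The differential $d$ involves only the currents $e_{\alpha}$, whose commutators do not involve the level.
So the complex $C(\widetilde V)$ is defined whether or not $k_{i}$ is critical. Put $V=\bS_{b}$. By
Theorem \ref{fg}(1), the long exact sequence of (\ref{ext}) reduces to
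$$0\longrightarrow H(V)\stackrel{\ep}{\longrightarrow}H(\widetilde V)\longrightarrow H(V)\longrightarrow0.$$
Since $\g$ acts locally finitely, $L'(0)$ is diagonalizable. By (S3), $H(\widetilde V)$ is thus a first
order deformation of $\bS_{b-1}$. The currents $\tilde\mu_{j}$ with $j\ne i$ are cocycles of weight $1$.
They act integrably on $C(\widetilde V)$, and hence on its cohomology.
\end{proof}

The case $b=2$ is an equivariant, first order form of the classification of chiral differential operators
on $G$ in \cite{AG,GMS}.

\begin{prop}\label{cyl}
For a marked deformation $\widetilde D$ of $D$ we have $k_{1}+k_{2}=-2h^{\vee}$. If the marking is
critical, then $\widetilde D$ has a marked section.
\end{prop}

\begin{proof}
The algebra $\widetilde D$ is $\N$-graded. So $\widetilde D_{(0)}$ is a commutative algebra, and it is a
square-zero extension of $\C[G]$ by $\C[G]$. The zero modes of the two families of currents give an action
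of $\g\oplus\g$ on it by derivations.

Since $G$ is smooth, there is an algebra section $s_{0}:\C[G]\to\widetilde D_{(0)}$. The map
$\xi\mapsto\xi s_{0}-s_{0}\xi$ is $\ep$ times a $1$-cocycle of $\g\oplus\g$ with values in the locally
finite module of vector fields on $G$. By Whitehead's first lemma, we can change $s_{0}$ by $\ep$ times a
vector field to get an equivariant algebra section $s$.

The elements $s(f)$ and $\tilde\mu_{1}(a)$ satisfy the relations in (D1) at level $k_{1}$. Indeed, the
relation for $a^{L}_{(0)}f$ is equivariance, and the other products listed there have negative weight.
We obtain a grading-preserving $\Lambda$-linear homomorphism $\sigma:D_{k_{1}}\to\widetilde D$ that is the
identity of $D$ modulo $\ep$.

For $a\in\g$, write $\tilde\mu_{2}(a)-\sigma(a^{R})=\ep y$ with $y\in D_{(1)}$. By (D3) and the
equivariance of $s$, the zero mode of $y$ kills $\C[G]$. So $y\in\Omega^{1}(G)$ by (D2). Both
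$\tilde\mu_{2}(a)$ and $\sigma(a^{R})$ commute with the currents $\tilde\mu_{1}$, so $y$ commutes with the
left currents. By (D2), the form $y$ vanishes on all left invariant vector fields, and so $y=0$.

Therefore $\tilde\mu_{2}(a)=\sigma(a^{R})$, and $k_{2}=-k_{1}-2h^{\vee}$ by (D3). If the marking is
critical, then $D_{k_{1}}=\Lambda\otimes D$ and $\sigma|_{D}$ is a marked section.
\end{proof}

\begin{lemma}\label{crit}
For $b\ge3$, every marking of a first order deformation of $\bS_{b}$ is critical.
\end{lemma}

\begin{proof}
Write $k_{i}=-h^{\vee}+c_{i}\ep$. Given $i\ne j$, apply Lemma \ref{reduce} successively to the other
$b-2$ families of currents. Proposition \ref{cyl} then gives $c_{i}+c_{j}=0$. Since $b\ge3$, these
equations force all $c_{i}$ to be $0$.
\end{proof}

\begin{lemma}\label{center}
Let $b\ge2$ and let $\widetilde V$ be a deformation of $\bS_{b}$ with a critical marking. Then
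$\tilde\mu_{b}(\fz)\subset\tilde\mu_{1}(\Vc)$.
\end{lemma}

\begin{proof}
Let $z\in\fz$. If $b=2$, then $\mu_{2}(z)$ commutes with the right currents. By (D4),
$\mu_{2}(z)=\mu_{1}(z')$ for some $z'\in\Vc$. Applying the marked section of Proposition \ref{cyl} gives
$\tilde\mu_{2}(z)=\tilde\mu_{1}(z')$.

If $b\ge3$, reduce with respect to $\tilde\mu_{2}$. By Lemma \ref{reduce} and induction, there is
$z'\in\Vc$ such that $w=\tilde\mu_{b}(z)-\tilde\mu_{1}(z')$ has class $0$ in this reduction. The vector
$w$ is invariant under the action of $\g[t]$ via $\tilde\mu_{2}$. So $w=0$ by Lemma \ref{sing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{mark} and \ref{crit}, it suffices to prove the following for all $b\ge2$: a deformation
$\widetilde V$ of $V=\bS_{b}$ with a critical marking has a marked section. For $b=2$ this is Proposition
\ref{cyl}.

Let $b\ge3$. Regard $V$ and $\widetilde V$ as vertex algebras over $\C$ in $\KL$, via $\mu_{b}$ and
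$\tilde\mu_{b}$. By Lemma \ref{reduce} and induction, there is a section $\tau:H(V)\to H(\widetilde V)$
that is compatible with the first $b-1$ families of currents.

For $z\in\fz$, Lemma \ref{center} gives $z'\in\Vc$ with $\tilde\mu_{b}(z)=\tilde\mu_{1}(z')$. Reducing
modulo $\ep$ gives $\mu_{b}(z)=\mu_{1}(z')$. So $\tau$ sends the class of $\mu_{b}(z)$ to the class of
$\tilde\mu_{b}(z)$. By Theorem \ref{descent} there is a homomorphism $\sigma:V\to\widetilde V$ with
$\sigma\mu_{b}=\tilde\mu_{b}$ and $H(\sigma)=\tau$. The uniqueness in that theorem gives $\pi\sigma=1_{V}$.

For $j<b$ and $a\in\g$, the vector $\sigma\mu_{j}(a)-\tilde\mu_{j}(a)$ is invariant under the action of
$\g[t]$ via $\tilde\mu_{b}$, and its class is $0$. By Lemma \ref{sing}, $\sigma\mu_{j}=\tilde\mu_{j}$.

It remains to check that $\sigma$ preserves the grading. The map $\theta=L(0)\sigma-\sigma L(0)$ is a map
of $\Vc$-modules. The map $\sigma\otimes1:C(V)\to C(\widetilde V)$ commutes with the height and with the
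grading of $F$. Hence $H(\theta)=L'(0)\tau-\tau L'(0)=0$, and $\theta=0$ by Theorem \ref{fg}(2). So
$\sigma$ is a marked section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formal}]
Let $Y_{\hbar}$ be the vertex operator map of a formal deformation of $V=\bS_{b}$. After rescaling the
weight $0$ space, we may assume that its vacuum is $\one$. Suppose that
$Y_{\hbar}\equiv Y+\hbar^{n}\Psi$ modulo $\hbar^{n+1}$ for some $n\ge1$. The vertex algebra axioms modulo
$\hbar^{n+1}$ say that $Y+\ep\Psi$ makes $\Lambda\otimes V$ a first order deformation of $V$.

By Theorem \ref{main} this deformation has a section $1+\ep g$, where $g$ preserves the grading and kills
$\one$. Transporting $Y_{\hbar}$ along $1+\hbar^{n}g$ gives a vertex operator map that is congruent to $Y$
modulo $\hbar^{n+1}$. Doing this for $n=1,2,\dots$ gives a product of maps that converges $\hbar$-adically
on each weight space. Its limit is the required isomorphism.
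\end{proof}

\end{document}
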